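\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
 \newtheorem{definition}{Definition}[section]
 \newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ul}{u^{\mathrm{lin}}}

\begin{document}

\title[Lifespan asymptotics for DW]{The exact asymptotics of the lifespan for the critical semilinear wave equation with time-dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lifespan $T(\eps)$ of solutions of size $\eps$ to
\[ \partial_t^2u-\Delta u+b(t)\partial_tu=|u|^{1+2/n},\qquad x\in\R^n, \]
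for a class of dampings containing $b(t)=(1+t)^{-\beta}$, $-1\le\beta<1$. For data of positive mass $M$, the quantity $\log\int_0^{T(\eps)}dt/b(t)$ was known to be comparable to $\eps^{-2/n}$. For data in the usual weighted energy space we prove
\[ \int_0^{T(\eps)}\frac{dt}{b(t)}\sim A\,(\eps M)^{\gamma_n}\exp\bigl(\kappa_n(\eps M)^{-2/n}\bigr)\qquad(\eps\to0), \]
where $\kappa_n=2\pi n(1+2/n)^{n/2}$, $\gamma_n$ is explicit, and $A$ is a dimensional constant times an explicit functional of the linear solution. For integrable data of finite energy, the upper estimate holds with the optimal constant $\kappa_n$ in every dimension. In this class the matching lower estimate is true for $n\le4$ and false for $n\ge5$. Data of zero and of negative mass are also treated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

This paper concerns the Cauchy problem
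\begin{equation}\label{NLDW}\tag{NLDW}
\begin{cases}
\partial_t^2u-\Delta u+b(t)\partial_tu=|u|^p, & (t,x)\in[0,T)\times\R^n,\\
u(0,x)=\eps u_0(x),\quad \partial_tu(0,x)=\eps u_1(x), & x\in\R^n,
\end{cases}
\end{equation}
for a real-valued function $u$, with $n\ge1$, a positive coefficient $b$, and small $\eps>0$. Throughout the paper $p$ is the Fujita exponent,
\[ p=1+\frac2n . \]

This exponent first appeared for the semilinear heat equation. Above it there are global positive solutions, and below it there are none \cite{Fuj66}. The exponent itself belongs to the blow-up range \cite{Hay73,KST77}. The same threshold was found for the damped wave equation with $b\equiv1$ \cite{LiZh95,ToYo01,Zha01}, and with $b(t)=(1+t)^{-\beta}$, $-1\le\beta<1$ \cite{LNZ12,Wak17,FIW19,IkIn19}. For such coefficients, solutions behave at large times like those of $b(t)v_t-\Delta v=|v|^p$, whose natural time is
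\[ B(t):=\int_0^t\frac{ds}{b(s)} . \]
At the Fujita exponent, small solutions live exponentially long in this time. Our aim is to determine how long, up to a factor $1+o(1)$.

\subsection{Known estimates of the lifespan}

\begin{definition}
Let $(u_0,u_1)\in H^1\times L^2$. An energy solution on $[0,T)$ is a function $u\in C([0,T);H^1)\cap C^1([0,T);L^2)\cap C^2([0,T);H^{-1})$ which satisfies \eqref{NLDW}. The lifespan $T(\eps)$ is the supremum of all $T$ for which there is one.
\end{definition}

Put
\[ g(t):=\int_t^\infty e^{-\int_t^sb(r)dr}ds,\qquad b^*:=g(0),\qquad M:=\int_{\R^n}(u_0+b^*u_1)\,dx . \]
We call $M$ the mass of the data. Table~\ref{tab} lists the earlier results for $M>0$.

\begin{table}[htb]
{\renewcommand\arraystretch{1.5}
\begin{tabular}{|c|c|c|}\hline
damping & $\log B(T(\eps))\lesssim\eps^{-2/n}$ & $\log B(T(\eps))\gtrsim\eps^{-2/n}$\\ \hline
$b\equiv1$ & \cite{LiZh95} ($n\le2$), \cite{LaZh19} & \cite{IkOg16}\\ \hline
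$b\approx(1+t)^{-\beta}$, $-1\le\beta<1$ & \cite{IkIn19} ($\beta\neq0$) & \cite{IkOg16,FIW19}\\ \hline
general effective damping & \cite{ISW19} & \cite{ISW19}\\ \hline
\end{tabular}}
\caption{Earlier estimates at the Fujita exponent}\label{tab}
\end{table}

Our starting point is the theorem of Ikeda and Inui \cite{IkIn19}, which gives the upper estimate for
\begin{equation}\label{dataZ}
(u_0,u_1)\in Z:=(H^1\cap L^1)\times(L^2\cap L^1).
\end{equation}
Ikeda, Sobajima, and Wakasugi \cite{ISW19} extended the upper estimate to all $b$ with $\limsup_{t\to\infty}|b'|/b^2<1$. They proved the lower estimate under (B1) and (B2) below, for data in weighted Sobolev spaces. For the heat equation the two-sided estimate is due to Lee and Ni \cite{LeNi92}. When $M=0$, the logarithm of the lifespan is known to be comparable to $\eps^{-2p/n}$ for $n=1$, $b\equiv1$ \cite{FuGe23} and for the heat equation \cite{Tor26a}.

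All these estimates leave the constant in the exponent undetermined. We know of no earlier determination of it, even for the heat equation.

\subsection{Main results}

We use the following conditions on the damping.
\begin{enumerate}
\item[(B1)] $b\in C^1([0,\infty))$, $b>0$, $1/b\notin L^1(0,\infty)$, and $b'(t)/b(t)^2\to0$ as $t\to\infty$.
\item[(B2)] $|b'(t)|/b(t)^2\lesssim(1+t)^{-\nu_0}$ for some $\nu_0>0$.
\end{enumerate}

\begin{remark}
Both conditions hold if $b\approx(1+t)^{-\beta}$ and $|b'|\lesssim(1+t)^{-\beta-1}$ with $-1\le\beta<1$. This includes $b\equiv1$ and every coefficient admitted in \cite{IkIn19}. The function $b(t)=\log(e+t)/(1+t)$ satisfies (B1) only. Constant multiples of $(1+t)^{-1}$ are not covered.
\end{remark}

Let $G(t):=\int_0^tg(s)ds$, and let $\ul$ solve $\partial_t^2u-\Delta u+b\partial_tu=0$ with data $(u_0,u_1)$. We define
\begin{gather*}
a:=\frac1{4\pi p^{n/2}},\qquad \kappa_n:=\frac1{(p-1)a}=2\pi n\Bigl(1+\frac2n\Bigr)^{n/2},\\
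\gamma_n:=p\int_0^{4/(n+2)^2}\frac{(1-r)^{-n/2}-1}{r}\,dr .
\end{gather*}
The first theorem is for data satisfying
\begin{equation}\label{dataW}
(u_0,u_1)\in H^{1,k}\times H^{0,k}\quad\text{for some }k>n/2 .
\end{equation}

\begin{theorem}\label{thm1}
There is a constant $A_n\in(0,\infty)$, depending only on $n$, with the following property. Assume (B1), (B2), \eqref{dataW}, and $M>0$. Then the integral
\[ D:=\int_0^\infty\Bigl(\frac1{1+G(t)}-\frac{\|\ul(t)\|_{L^p}^p}{aM^p}\Bigr)g(t)\,dt \]
converges, and as $\eps\to0$,
\[ B(T(\eps))=(1+o(1))\,A_ne^{D}\,(\eps M)^{\gamma_n}\exp\bigl(\kappa_n(\eps M)^{-2/n}\bigr). \]
\end{theorem}

The second theorem describes what happens in the class \eqref{dataZ} of \cite{IkIn19}.

\begin{theorem}\label{thm2}
Assume (B1).
\begin{enumerate}
\item[(i)] If $(u_0,u_1)\in Z$ and $M>0$, then
\[ \limsup_{\eps\to0}\eps^{2/n}\log B(T(\eps))\le\kappa_nM^{-2/n}. \]
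\item[(ii)] If moreover $n\le4$, then the limit exists and equals $\kappa_nM^{-2/n}$.
\item[(iii)] If $n\ge5$, there is $(u_0,0)\in Z$ with $u_0\ge0$ and $M>0$ such that $B(T(\eps))\lesssim\eps^{-40(n+2)}$ for small $\eps$.
\end{enumerate}
\end{theorem}

The third theorem gives the leading order for every sign of the mass.

\begin{theorem}\label{thm3}
Assume (B1), \eqref{dataW}, and $(u_0,u_1)\neq(0,0)$.
\begin{enumerate}
\item[(i)] If $M>0$, then $\eps^{2/n}\log B(T(\eps))\to\kappa_nM^{-2/n}$ as $\eps\to0$.
\item[(ii)] If $M=0$, then $M_*:=\int_0^\infty g(t)\|\ul(t)\|_{L^p}^pdt\in(0,\infty)$, and
\[ \eps^{2p/n}\log B(T(\eps))\to\kappa_nM_*^{-2/n}\quad\text{as }\eps\to0 . \]
\item[(iii)] If $M<0$, then $T(\eps)=\infty$ for small $\eps$.
\end{enumerate}
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item For $b(t)=(1+t)^{-\beta}$, we have $B(T)\sim T^{1+\beta}/(1+\beta)$ if $|\beta|<1$, and $B(T)\sim\log T$ if $\beta=-1$. For example, if $n=2$ and $b\equiv1$, then
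\[ T(\eps)\sim A_2e^D(\eps M)^{2\log(4/3)}e^{8\pi/(\eps M)} . \]
\item By Theorem \ref{thm3} (i), the constant in Theorem \ref{thm2} (i) is optimal for every $n$ and every $b$. By Theorem \ref{thm2} (iii), for $n\ge5$ no exponential lower estimate holds in the whole class $Z$. Hence some further hypothesis such as \eqref{dataW} is necessary.
\item The constant $A_n$ is defined by \eqref{An} through the blow-up time of one special solution of the semilinear heat equation. We do not have a closed formula for it.
\end{enumerate}
\end{remark}

\subsection{The idea of the proof}

The function $g$ is the multiplier of Lin, Nishihara, and Zhai \cite{LNZ12}, also used in \cite{IkIn19,ISW19}. In the time $\tau=1+G(t)$, the equation is a heat equation with a small inertial term, and the mass $m(\tau)$ satisfies $m'=\|u\|_{L^p}^p$ exactly. While $m$ is small, $u$ is close to $m$ times the heat kernel, and we prove
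\[ \tau m'=am^p+a^2\gamma_nm^{2p-1}+\cdots . \]
The first term produces $\kappa_n$, and the second produces the power $\gamma_n$. Reductions of this type are familiar for marginal nonlinearities \cite{BKL94}. We justify ours by a linear estimate which combines scaled weighted energies, as in \cite{GaRa98,Wak17}, with the Fourier splitting of Schonbek \cite{Sch85}.

When $m$ reaches a small fixed value, we rescale. The solution then converges to a solution of the semilinear heat equation which issues from zero. Such a solution was recently constructed by Torebek \cite{Tor26b}, who also proved uniqueness in a Gaussian weighted class. We need another class and give a separate proof. Convergence of the blow-up times follows from the concavity method of Levine \cite{Lev74}; see \cite{Qui03} for continuity of the blow-up time within the parabolic problem.

Theorem \ref{thm2} (i) is proved by the test function method \cite{Zha01,IkSo19,ISW19}. To lose nothing in the constant, we choose a test function which nearly gives equality in Young's inequality, in the spirit of \cite{BaPi85}.

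{\bf Notations.} We write $\|\cdot\|_r$ for the norm of $L^r(\R^n)$, $\widehat\phi(\xi)=\int e^{-ix\cdot\xi}\phi\,dx$, and $p'=p/(p-1)=1+n/2$. The space $H^{s,k}$ has the norm $(\sum_{|\alpha|\le s}\|(1+|x|^2)^{k/2}\partial^\alpha\phi\|_2^2)^{1/2}$. The heat kernel is $\cG(\tau)=(4\pi\tau)^{-n/2}e^{-|x|^2/4\tau}$. It satisfies
\begin{equation}\label{Gp}
\cG(\tau)^p=\frac a\tau\,\cG(\tau/p),\qquad \tau\|\cG(\tau)\|_p^p=a .
\end{equation}
The constants $c$, $C$, and those implicit in $\lesssim$, $\approx$, and $O(\cdot)$, are independent of $\eps$ and of time.

\section{Proof}

\subsection{Changing the time variable and choosing a test function}

We always assume (B1). Let $\tau=1+G(t)$ and $\rho(\tau)=g(t)^2$. From now on, a prime on a function of $(\tau,x)$ means $\partial_\tau$.

\begin{lemma}\label{lemg}
We have $dg/dt=bg-1\to0$ and $G(t)/B(t)\to1$ as $t\to\infty$. Moreover,
\[ \omega(\tau):=|\rho'(\tau)|+\rho(\tau)/\tau\to0\quad\text{as }\tau\to\infty . \]
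Under (B2), $\omega(\tau)\lesssim\tau^{-c}$ for some $c>0$.
\end{lemma}

The proof is in Appendix \ref{secA}. Since $\partial_t=g\partial_\tau$ and $\rho'=2\,dg/dt$, \eqref{NLDW} becomes
\begin{equation}\label{eq}
Pu:=(\rho u')'+u'-\Delta u=|u|^p,\qquad u(1)=\eps u_0,\quad \rho u'(1)=\eps b^*u_1 .
\end{equation}
Its lifespan is $\tau_\eps:=1+G(T(\eps))$. Because $H^1\subset L^{2p}$, the map $\phi\mapsto|\phi|^p$ is Lipschitz from bounded sets of $H^1$ to $L^2$. So the standard local theory applies: uniqueness, continuous dependence, finite speed of propagation, and divergence of the $H^1\times L^2$ norm at a finite lifespan. In particular $T(\eps)\to\infty$ as $\eps\to0$, and by Lemma \ref{lemg} we may replace $B(T(\eps))$ by $\tau_\eps$ in all three theorems.

\begin{proposition}\label{proptest}
Fix $\eta\in(0,1/2]$. For $L\ge1$ there are $W_L\ge0$ and $\psi_L\in C_c^2([1,\infty)\times\R^n)$ such that $0\le\psi_L\le1$, $\psi_L=0$ for $\tau\ge e^L$, and
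\begin{gather*}
|(\rho\psi_L')'-\psi_L'-\Delta\psi_L|\le\psi_L^{1/p}W_L,\\
\|W_L\|_{L^{p'}((1,e^L)\times\R^n)}\le\{(1+\eta)p'+o(1)\}(aL)^{-1/p}\quad(L\to\infty).
\end{gather*}
Moreover, $\psi_L(1,\cdot)\to1$ and $\psi_L'(1,\cdot)\to0$ pointwise and boundedly, and $\psi_L\ge4^{-p'}$ where $\tau+|x|^2\le ce^{L/2}$. The same is true if $\rho$ is replaced by $0$.
\end{proposition}

\begin{proof}
With $z=|x|^2/4\tau$, set
\[ j(z):=\int_1^p\theta^{n/2-1}e^{-(\theta-1)z}d\theta,\qquad \Lambda(\tau,x):=\log\tau+\int_0^zj(r)dr . \]
Integrating $\partial_\theta(\theta^{n/2}e^{-(\theta-1)z})$ over $(1,p)$ gives
\begin{equation}\label{jode}
zj_z+(n/2-z)j=p^{n/2}e^{-(p-1)z}-1 .
\end{equation}
Since $\tau\Lambda'=1-zj$ and $\tau\Delta\Lambda=zj_z+nj/2$, this says that
\[ \Lambda'+\Delta\Lambda=a^{-1}\cG^{p-1}. \]
Clearly $|\partial_z^ij|\lesssim(1+z)^{-1-i}$ for $i\le2$. Thus \eqref{jode} also gives $|1-zj|+|z(zj)_z|\lesssim(1+z)^{-1}$. Therefore
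\[ \log\tau\le\Lambda=\log(\tau+|x|^2)+O(1),\qquad |\Lambda'|+\tau|\Lambda''|+|\nabla\Lambda|^2\lesssim\frac1{\tau+|x|^2}. \]

Take a smooth nonincreasing $\zeta$ with $\zeta=1$ on $(-\infty,0]$, $\zeta=0$ on $[1,\infty)$, and $|\dot\zeta|\le1+\eta$. Since $\zeta\ge0$, we have $\dot\zeta^2\le2\|\ddot\zeta\|_\infty\zeta$. Hence $\chi:=\zeta^{p'}$ is $C^2$, with $|\dot\chi|\le(1+\eta)p'\chi^{1/p}$ and $|\ddot\chi|\lesssim\chi^{1/p}$. For $\psi_L:=\chi(\Lambda/L)$ we find
\[ (\rho\psi_L')'-\psi_L'-\Delta\psi_L=-\frac{\dot\chi}{aL}\cG^{p-1}+\frac{\dot\chi}L(\rho\Lambda')'+\frac{\ddot\chi}{L^2}(\rho\Lambda'^2-|\nabla\Lambda|^2). \]
So we can take
\[ W_L=\frac{(1+\eta)p'}{aL}\cG^{p-1}+\frac CL\,\frac{\omega(\tau)+L^{-1}}{\tau+|x|^2}. \]
By \eqref{Gp}, the norm of the first term is $(1+\eta)p'(aL)^{-1/p}$. The norm of the second is $o(L^{-1/p})$, because $\int(\tau+|x|^2)^{-p'}dx=C/\tau$ and $\omega\to0$. The other assertions follow from the bounds on $\Lambda$ and from $\zeta(1/2)\ge1/4$.
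\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (i)]
Suppose that $e^L<\tau_\eps$. Testing \eqref{eq} with $\psi_L$ gives
\begin{equation}\label{tested}
\eps M_L+\iint|u|^p\psi_L\,dxd\tau\le\iint|u|\psi_L^{1/p}W_L\,dxd\tau,
\end{equation}
where $M_L:=\int\{(u_0+b^*u_1)\psi_L(1)-\rho(1)u_0\psi_L'(1)\}dx$. Note that $M_L\to M$ as $L\to\infty$. We apply $xy-x^p\le(p-1)p^{-p'}y^{p'}$. Since $(p-1)p^{-p'}(p')^{p'}=(p-1)^{-n/2}$ and $p'/p=n/2$, we obtain
\[ \eps M_L\le\{(1+\eta)^{p'}+o(1)\}(\kappa_n/L)^{n/2}. \]
Let $\kappa>\kappa_n$ and $L=\kappa(\eps M)^{-2/n}$. If $\eta$ is small, this inequality fails for all small $\eps$. Hence $\log\tau_\eps\le\kappa(\eps M)^{-2/n}$ for small $\eps$.
\end{proof}

\subsection{Estimates for the linear equation}

We use the scale-invariant norms
\begin{gather*}
\|\phi\|_{\tau,k}:=\|\tau^{n/2}\phi(\sqrt\tau\,\cdot)\|_{H^{0,k}},\\
N_k^h[v](\tau):=\bigl(\|v\|_{\tau,k}^2+h\|\nabla v\|_{\tau,k}^2+h\rho\|v'\|_{\tau,k}^2\bigr)^{1/2}.
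\end{gather*}
Here $h=\tau$ or $h=\rho(\tau)$; the second choice is needed only in Section \ref{secZ}. In this subsection $v$ solves $Pv=f$ on $[\sigma,\tau]\subset[1,\infty)$, with $(v,v')$ continuous in $H^{1,k}\times H^{0,k}$ and $f$ bounded in $H^{0,k}$. We put
\[ q:=v+\rho v',\qquad\text{so that}\qquad q'=\Delta v+f . \]

\begin{lemma}\label{lemE}
Suppose that $k=0$ and $\lambda\ge0$, or that $0\le2\lambda<k-n/2$. There are constants $K$ and $C$ such that $N=N_k^h[v]$ satisfies
\begin{gather}
N(\tau)^2\le C(\tau/\sigma)^C\Bigl\{N(\sigma)^2+\int_\sigma^\tau s\|f(s)\|_{s,k}^2ds\Bigr\},\label{crude}\\
\tau^\lambda N(\tau)\le C\sigma^\lambda N(\sigma)+C\sup_{\sigma\le s\le\tau}s^\lambda\Bigl\{s\|f(s)\|_{s,k}+\sup_{s|\xi|^2\le K}|\widehat q(s,\xi)|\Bigr\}.\label{split}
\end{gather}
\end{lemma}

\begin{proof}
If $k>0$, let $w=\tau+|x|^2$ and $l=k$. If $k=0$, let $w=\tau$ and fix $l>n/2+2\lambda$. Put $\Psi=w^l$ and fix $0<\nu<l-n/2-2\lambda$. For a small $c>0$ we define
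\[ \mathsf e:=q^2+\rho|\nabla v|^2+ch(\rho v'^2+|\nabla v|^2),\qquad \cE:=\int\Psi\mathsf e\,dx\approx\tau^{l-n/2}N^2 . \]
We compute for smooth rapidly decaying solutions. The integrated forms of \eqref{E1} and \eqref{E2} below then extend by density. The equation gives
\begin{align*}
\mathsf e'={}&-(2-\rho'-ch')|\nabla v|^2-c\{(2+\rho')h-h'\rho\}v'^2\\
&+2\operatorname{div}\{(q+chv')\nabla v\}+2(q+chv')f .
\end{align*}
Let $\eta>0$ be small, and choose $\tau_0$ so that $\omega\le\eta$ for $\tau\ge\tau_0$. For such $\tau$ we have $\rho\le h\le\tau\le w$, $|h'|\le1$, and $|h'|\rho\le\eta h$. Since $\Psi'=l\Psi/w$ and $|\nabla\Psi|\le2l\Psi/\sqrt w$,
\begin{align*}
\Psi'\mathsf e&\le\Psi\{lq^2/w+l(\eta+c)|\nabla v|^2+l\eta chv'^2\},\\
2|q+chv'||\nabla v||\nabla\Psi|&\le\Psi\{16l^2q^2/w+(\tfrac14+16l^2c)|\nabla v|^2+\tfrac14chv'^2\},\\
2|q+chv'||f|&\le\tfrac\nu{2\tau}q^2+\tfrac14chv'^2+C\tau f^2 .
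\end{align*}
Also $(l+16l^2)w^{l-1}\le\frac\nu{2\tau}\Psi+C_1\tau^{l-1}$, with $C_1$ depending only on $l$ and $\nu$. Hence, if $c$ and $\eta$ are small in terms of $l$,
\[ \cE'\le-\int\Psi(|\nabla v|^2+chv'^2)dx+\frac\nu\tau\cE+C_1\tau^{l-1}\|q\|_2^2+C\tau\int\Psi f^2dx . \]
In particular,
\begin{equation}\label{E1}
\cE'\le\frac C\tau\cE+C\tau\int\Psi f^2dx .
\end{equation}
This also holds on $[1,\tau_0]$, directly from the identity for $\mathsf e'$. It implies \eqref{crude}.

By the Plancherel theorem,
\[ \|q\|_2^2\le\int_{\tau|\xi|^2\le K}|\widehat q|^2d\xi+\frac{2\tau}K\|\nabla v\|_2^2+2\rho^2\|v'\|_2^2 . \]
Take $K=2C_1$ and $\eta\le c/K$. Since $\rho^2\le\eta\tau h$ and $\tau^l\le\Psi$, the last two terms are absorbed by the dissipation. For $\tau\ge\tau_0$ we get
\begin{equation}\label{E2}
\cE'\le\frac\nu\tau\cE+C\tau^{l-1}\int_{\tau|\xi|^2\le K}|\widehat q|^2d\xi+C\tau\int\Psi f^2dx .
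\end{equation}
If $\Sigma$ is the supremum in \eqref{split}, the last two terms are $O(\Sigma^2\tau^{l-n/2-2\lambda-1})$. We integrate, using $\nu<l-n/2-2\lambda$, and use \eqref{crude} on $[1,\tau_0]$. This gives \eqref{split}.
\end{proof}

Decreasing $k$ in \eqref{dataW} if necessary, we assume from now on that
\[ n/2<k\le n/2+1,\qquad\lambda:=(k-n/2)/8 . \]
We write $\|\cdot\|_\tau=\|\cdot\|_{\tau,k}$. Then $\|\phi\|_1\lesssim\|\phi\|_\tau$. The mass
\[ m[v](\tau):=\int q(\tau,x)dx \]
satisfies $m[v]'=\int f\,dx$. The next estimate is our main tool. Note that the mass is taken at the final time.

\begin{proposition}\label{propL}
We have
\[ \sup_{\sigma\le s\le\tau}s^\lambda N_k^h[v](s)\lesssim\tau^\lambda|m[v](\tau)|+\sigma^\lambda N_k^h[v](\sigma)+\sup_{\sigma\le s\le\tau}s^{1+\lambda}\|f(s)\|_s . \]
With $h=\tau$, this also holds for the heat equation $\rho\equiv0$ and any $0<\sigma\le\tau$.
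\end{proposition}

\begin{proof}
Let $\Sigma$ be the right hand side, and let $m=m[v]$. Integrating $m'$ backward from $\tau$ gives $|m(s)|\lesssim\Sigma s^{-\lambda}$. From $(\rho\widehat v)'+(1-\rho')\widehat v=\widehat q$ we obtain
\[ \int_\sigma^s|\widehat v(r,\xi)|dr\lesssim\sigma|\widehat v(\sigma,\xi)|+\int_\sigma^s|\widehat q(r,\xi)|dr . \]
Indeed, $|\rho\widehat v|'\le-|\widehat v|/2+|\widehat q|$ where $\rho'\le1/2$, and Gronwall's inequality covers the remaining compact interval.

Now let $s|\xi|^2\le K$. We insert the last bound in $\widehat q'=\widehat f-|\xi|^2\widehat v$ and apply Gronwall's inequality on $[\sigma,s]$. The result is
\begin{equation}\label{LF}
|\widehat q(s,\xi)|\lesssim\|q(\sigma)\|_1+\|v(\sigma)\|_1+\int_\sigma^s\|f(r)\|_1dr .
\end{equation}
The same argument for $d(s):=|\widehat q(s,\xi)-m(s)|$ gives
\[ d(s)\lesssim d(\sigma)+\int_\sigma^s|\widehat f(r,\xi)-\widehat f(r,0)|dr+\frac\sigma s\|v(\sigma)\|_1+\frac1s\int_\sigma^s|m(r)|dr . \]
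Since $k-4\lambda>n/2$ and $4\lambda\le1$, we have
\[ |\widehat\phi(\xi)-\widehat\phi(0)|\lesssim(r|\xi|^2)^{2\lambda}\|\phi\|_r\lesssim(r/s)^{2\lambda}\|\phi\|_r . \]
So each of the four terms is $O(\Sigma s^{-\lambda})$. Hence $|\widehat q(s,\xi)|\lesssim\Sigma s^{-\lambda}$, and \eqref{split} finishes the proof. If $\rho\equiv0$, both proofs are unchanged and no time $\tau_0$ is needed.
\end{proof}

\subsection{Reducing to an ordinary differential equation}\label{secODE}

In Sections \ref{secODE}--\ref{secsecond} we assume \eqref{dataW} and $(u_0,u_1)\ne(0,0)$. We write
\[ N=N_k^\tau,\qquad N_0=N_0^\tau,\qquad N^*[v](\tau):=\sup_{1\le s\le\tau}(s/\tau)^\lambda N[v](s). \]
By scaling, the H\"older inequality, and the Sobolev inequality,
\begin{equation}\label{NL}
\tau\bigl\||v|^p-|\tilde v|^p\bigr\|_\tau\lesssim(N_0[v]+N_0[\tilde v])^{p-1}N[v-\tilde v],\qquad \tau^{1/p}\|v\|_p\lesssim N[v].
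\end{equation}
By \eqref{crude} and \eqref{NL}, problem \eqref{eq} is locally well posed in $H^{1,k}\times H^{0,k}$, and $N[u]$ stays bounded as long as the energy norm does. So $(u,u')$ is continuous in this space on all of $[1,\tau_\eps)$. The same estimates give
\begin{equation}\label{linapp}
N[u-\eps\ul]=O(\eps^p)\quad\text{on each fixed compact interval.}
\end{equation}
The mass $m:=m[u]$ satisfies
\[ m(1)=\eps M,\qquad m'=\|u\|_p^p\ge0 . \]
Let $R_\delta=R_\delta(\eps)$ be the first time at which $m=\delta$. If there is no such time, let $R_\delta=\infty$.

\begin{lemma}\label{lemA}
There is $\delta_0>0$ such that, for small $\eps$, the solution exists for all finite $\tau\le R_{\delta_0}$ and satisfies there
\begin{equation}\label{apriori}
N^*[u](\tau)\lesssim|m(\tau)|+\eps\tau^{-\lambda},\qquad \tau m'\lesssim|m|^p+\eps^p\tau^{-\lambda p}.
\end{equation}
If $M\ge0$, then also
\begin{equation}\label{first}
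N^*[u-m(\tau)\cG](\tau)\lesssim\eps\tau^{-\lambda}+m(\tau)\bigl\{\Omega(\tau)+(m(\tau)+\eps)^{p-1}\bigr\},
\end{equation}
where $\Omega(\tau):=\sup_{1\le s\le\tau}(s/\tau)^\lambda\omega(s)$. Here $m(\tau)$ is regarded as a constant on $[1,\tau]$.
\end{lemma}

\begin{proof}
Proposition \ref{propL} and \eqref{NL} give
\[ N^*[u](\tau)\lesssim|m(\tau)|+\eps\tau^{-\lambda}+N^*[u](\tau)\sup_{s\le\tau}N[u](s)^{p-1}. \]
While $N[u]$ is below a small constant $\delta_1$, the last term is absorbed, and \eqref{apriori} follows. If $m\le\delta_0$, and $\delta_0$ and $\eps$ are small, this improves the bound to $N[u]\le\delta_1/2$. Continuity and the blow-up alternative prove the first part.

Next fix $\tau$, and let $\mu=m(\tau)$. The function $v=u-\mu\cG$ satisfies $m[v](\tau)=0$, $N[v](1)\lesssim\eps+\mu$, and $Pv=|u|^p-\mu(\rho\cG')'$. We have $s\|(\rho\cG')'\|_s\lesssim\omega(s)$ and $\tau^{-\lambda}\lesssim\Omega(\tau)$. Since $m$ is nondecreasing, $N[u](s)\lesssim\mu+\eps$ for $s\le\tau$. So \eqref{first} follows from Proposition \ref{propL} and \eqref{apriori}.
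\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} (iii)]
Let $M<0$. As long as $m\le\frac12\eps M\tau^{-\lambda}$, we have $|m|\le\eps|M|$, and \eqref{apriori} gives $\tau m'\le C|m|^p\le\lambda|m|$ for small $\eps$. This implies the stronger bound $m\le\eps M\tau^{-\lambda}$. By continuity $m$ stays negative, and Lemma \ref{lemA} gives $\tau_\eps=\infty$.
\end{proof}

For $M\ge0$, put $m_\eps:=\eps M$ if $M>0$, and $m_\eps:=\eps^pM_*$ if $M=0$. In the second case, Proposition \ref{propL} gives $N[\ul]\lesssim\tau^{-\lambda}$. Hence $M_*=\int_1^\infty\|\ul\|_p^pd\tau$ is finite. It is positive because the data are nonzero.

\begin{lemma}\label{lemB}
Let $M\ge0$, and let $\delta_0$ be small enough. For small $\eps$ and $m_\eps<\delta\le\delta_0$ with $\delta/m_\eps-1$ bounded away from $0$, the time $R_\delta$ is finite, and
\begin{equation}\label{Rdelta}
\log R_\delta=\kappa_n\bigl(m_\eps^{-2/n}-\delta^{-2/n}\bigr)\bigl\{1+O(\delta^{p-1})+o(1)\bigr\}\quad(\eps\to0).
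\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_\eps=\eps^{-(p+1)/\lambda}$. We first show that $m(\sigma_\eps)/m_\eps\to1$. By \eqref{apriori} and continuity, $0\le m-\eps M\lesssim\eps^p\log\sigma_\eps=o(\eps)$ on $[1,\sigma_\eps]$. This settles the case $M>0$.

If $M=0$, then \eqref{apriori} gives $m\lesssim\eps^p+\eps^{p-1}(\log\sigma_\eps)m$ on this interval, so that $m\lesssim\eps^p$. Hence
\[ \eps^{-p}m'\lesssim\eps^{p(p-1)}\tau^{-1}+\tau^{-1-\lambda p}. \]
The integral of the first term over $[1,\sigma_\eps]$ tends to $0$, and the second term is integrable at infinity. Together with \eqref{linapp}, this gives $\eps^{-p}m(\sigma_\eps)\to M_*$.

For $\tau\ge\sigma_\eps$ we have $\eps\tau^{-\lambda}\lesssim\eps m$, and $\Omega(\tau)\to0$ uniformly as $\eps\to0$. By \eqref{first}, \eqref{NL}, and \eqref{Gp},
\[ -\kappa_n\tau(m^{-2/n})'=\frac{\tau m'}{am^p}=1+O(\delta^{p-1})+o(1) \]
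for $\sigma_\eps\le\tau\le R_\delta$. The right hand side is at least $1/2$ if $\delta_0$ and $\eps$ are small, so $R_\delta<\infty$. Integration gives \eqref{Rdelta}, since $\log\sigma_\eps=o(m_\eps^{-2/n})$.
\end{proof}

\subsection{Passing to the heat equation}

\begin{proposition}\label{propheat}
Let $M\ge0$. For each sufficiently small fixed $\delta>0$,
\[ \tau_\eps/R_\delta\to T_\delta\in(1,\infty)\quad\text{as }\eps\to0 . \]
Any two choices of $b$, $k$, and the data give the same $T_\delta$ for all sufficiently small $\delta$.
\end{proposition}

\begin{proof}
Write $R=R_\delta$, so that $R\to\infty$. Set
\[ u^\eps(\tau,x):=R^{n/2}u(R\tau,\sqrt Rx),\qquad\rho_\eps(\tau):=\rho(R\tau)/R . \]
Then $u^\eps$ solves the equation in \eqref{eq} with $\rho_\eps$ in place of $\rho$, and its lifespan is $\tau_\eps/R$. The quantities $N$ and $m$, and the estimates \eqref{crude} and \eqref{NL}, are invariant under this scaling. Moreover, $|\rho_\eps'|+\rho_\eps/\tau\to0$ uniformly on $[\sigma,\infty)$ for each $\sigma>0$.

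For a solution $v$ with coefficient $\rho$, the energy
\begin{equation}\label{energy}
E:=\frac\rho2\|v'\|_2^2+\frac12\|\nabla v\|_2^2-\frac1{p+1}\int|v|^pv\,dx
\end{equation}
satisfies $E'=-(1+\rho'/2)\|v'\|_2^2$. The Gagliardo--Nirenberg inequality reads $\|v\|_{p+1}^{p+1}\lesssim\|\nabla v\|_2\|v\|_2^p$. So, if $|\rho'|\le1$,
\begin{equation}\label{L2ctrl}
\rho\|v'(\tau)\|_2^2+\|\nabla v(\tau)\|_2^2+\int_\sigma^\tau\|v'\|_2^2ds\lesssim|E(\sigma)|+\|v(\tau)\|_2^{2p}.
\end{equation}
This also holds for $\rho\equiv0$.

We record a compactness property. Suppose that $N[u^\eps]$ is bounded on a compact interval $I\subset(0,\infty)$. By \eqref{L2ctrl}, $(u^\eps)'$ is bounded in $L^2(I;L^2)$. The embedding $H^{1,k}\subset L^1\cap L^{2p}$ is compact. Hence a subsequence converges in $C(I;L^1\cap L^{2p})$. Since $\rho_\eps(u^\eps)'\to0$ in $C(I;H^{0,k})$, the masses converge and the limit solves
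\begin{equation}\label{heat}
U'-\Delta U=|U|^p .
\end{equation}

{\bf Step 1: the limit on $(0,1]$.} By \eqref{apriori}, $N[u^\eps]\lesssim\delta$ for $1/R\le\tau\le1$. So every sequence $\eps\to0$ has a subsequence along which $u^\eps$ converges to a solution $U$ of \eqref{heat} on $(0,1]$, with
\[ N[U]\lesssim\delta,\qquad\int U(1)dx=\delta . \]
Here $N$ is formed with $\rho=0$. If $U$ and $\tilde U$ are two such solutions, then Proposition \ref{propL} and \eqref{NL} give
\[ \sup_{\sigma\le s\le1}s^\lambda N[U-\tilde U](s)\lesssim\sigma^\lambda\delta+\delta^{p-1}\sup_{\sigma\le s\le1}s^\lambda N[U-\tilde U](s). \]
For small $\delta$ we absorb the last term and let $\sigma\to0$, obtaining $U=\tilde U$. Thus the whole family converges. The same argument, with the smaller value of $k$, shows that $U$ does not depend on $b$, $k$, or the data.

Continue $U$ as the maximal $H^1$ solution of \eqref{heat}, and let $T_\delta>1$ be its maximal time. If $T_\delta$ were infinite, \eqref{tested} with $\rho\equiv0$ would give $\int U(1)\psi_L(1)dx\lesssim L^{-n/2}$ for all $L$. This contradicts $\delta>0$. Hence $T_\delta<\infty$. By \eqref{L2ctrl}, $\|U(\tau)\|_2\to\infty$ as $\tau\to T_\delta$.

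{\bf Step 2: the lower bound.} Fix $\tau_1\in(1,T_\delta)$, and let $K_1=1+\max_{[1,\tau_1]}\|U\|_2$. By \eqref{L2ctrl}, $u^\eps$ cannot cease to exist while its $L^2$ norm is bounded. Let $s_\eps$ be the first time in $[1,\tau_1]$ at which $\|u^\eps\|_2=K_1$, or $s_\eps=\tau_1$ if there is none. On $[1,s_\eps]$, \eqref{L2ctrl} bounds $N_0[u^\eps]$ uniformly. Then \eqref{crude}, \eqref{NL}, and Gronwall's inequality bound $N[u^\eps]$ uniformly.

We apply the compactness argument to $u^\eps(\min\{\tau,s_\eps\})$, along a subsequence with $s_\eps\to s_0$. The limit solves \eqref{heat} on $[1,s_0]$, is bounded in $H^1$, and starts from $U(1)$. So it equals $U$ there. Hence $\|u^\eps(s_\eps)\|_2\to\|U(s_0)\|_2<K_1$. It follows that $s_\eps=\tau_1$ for small $\eps$, and that $u^\eps\to U$ in $C([1,\tau_1];L^2)$. In particular $\liminf\tau_\eps/R\ge T_\delta$.

{\bf Step 3: the upper bound.} Let $J(\tau)=\int_1^\tau\|U'\|_2^2ds$. For $1\le s<\tau<T_\delta$,
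\[ (\|U(\tau)\|_2-\|U(s)\|_2)^2\le(T_\delta-s)J(\tau). \]
Letting $\tau\to T_\delta$ and then $s\to T_\delta$, we find that $J(\tau)/\|U(\tau)\|_2^2\to\infty$.

Let $E^\eps$ be the energy of $u^\eps$. By weak lower semicontinuity,
\[ \limsup_{\eps\to0}E^\eps(\tau_1)\le C-J(\tau_1)/2, \]
with $C$ independent of $\tau_1$. This is negative for $\tau_1$ close to $T_\delta$. Also $\rho_\eps(\tau_1)\to0$ and $\rho_\eps(\tau_1)\|(u^\eps)'(\tau_1)\|_2\to0$. Lemma \ref{lemLevine} in Appendix \ref{secA} therefore gives
\[ \limsup_{\eps\to0}\frac{\tau_\eps}R\le\tau_1+\frac{C\|U(\tau_1)\|_2^2}{J(\tau_1)/2-C}. \]
The right hand side tends to $T_\delta$ as $\tau_1\to T_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} (i), (ii)]
By Lemma \ref{lemB} and Proposition \ref{propheat}, every limit point of $m_\eps^{2/n}\log\tau_\eps$ equals $\kappa_n+O(\delta^{p-1})$. Let $\delta\to0$.
\end{proof}

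\subsection{The second term of the differential equation}\label{secsecond}

Assume now (B2) and $M>0$. By Lemma \ref{lemg}, we may decrease $k$ so that $\omega\lesssim\tau^{-\lambda}$. Then $\Omega\lesssim\tau^{-\lambda}$, and $\eps\lesssim m$. Put $\alpha:=(p-1)\min\{p-1,1\}$.

\begin{lemma}\label{lemC}
For $1\le\tau\le R_{\delta_0}$,
\[ \tau m'=am^p\bigl\{1+a\gamma_nm^{p-1}+O(\tau^{-\lambda/2}+m^{p-1+\alpha})\bigr\}. \]
\end{lemma}

\begin{proof}
Define
\[ \cZ(\tau):=a\int_0^1\bigl\{\cG(\tau(1-\theta/p'))-\cG(\tau)\bigr\}\frac{d\theta}\theta . \]
Then $\cZ(\tau,x)=\tau^{-n/2}\cZ(1,x/\sqrt\tau)$, and $\cZ(1)$ is a Schwartz function of integral zero. On $\cG(\tau(1-\theta/p'))$, the operator $\partial_\tau-\Delta$ acts as $\tau^{-1}\theta\partial_\theta$. Hence \eqref{Gp} gives
\[ \cZ'-\Delta\cZ=\cG^p-a\cG/\tau . \]
We have $\int\cG(1)^{p-1}\cG(r)dx=(4\pi)^{-1}(1+(p-1)r)^{-n/2}$. For $r=1-\theta/p'$ this equals $a(1-\theta/(p')^2)^{-n/2}$. Therefore
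\begin{equation}\label{gamma}
p\int\cG(1)^{p-1}\cZ(1)\,dx=a^2\gamma_n .
\end{equation}

Fix $\tau$, let $\mu=m(\tau)$, and set
\[ V(s):=\mu\cG(s)+\mu^p\{\cZ(s)+a\log(s/\tau)\cG(s)\},\qquad1\le s\le\tau . \]
Then $V'-\Delta V=(\mu\cG)^p$, so that
\[ P(u-V)=|u|^p-(\mu\cG)^p-(\rho V')' . \]
The quantities $\tau^\lambda|m[u-V](\tau)|=a\mu^p\tau^{\lambda-1}\rho(\tau)$, $N[u-V](1)$, and $s^{1+\lambda}\|(\rho V')'\|_s$ are all $O(\mu(1+\log\tau))$. By \eqref{NL}, \eqref{apriori}, and \eqref{first},
\[ s^{1+\lambda}\bigl\||u|^p-(\mu\cG)^p\bigr\|_s\lesssim\mu^{p-1}\tau^\lambda N^*[u-\mu\cG](\tau)\lesssim\mu^p+\tau^\lambda\mu^{2p-1}. \]
Proposition \ref{propL} yields $N[u-V](\tau)\lesssim\mu(\tau^{-\lambda/2}+\mu^{2(p-1)})$. Hence
\[ \tau m'(\tau)=\mu^p\Bigl\{\int|\cG(1)+\mu^{p-1}\cZ(1)|^pdx+O(\tau^{-\lambda/2}+\mu^{2(p-1)})\Bigr\}. \]
For $x>0$, the remainder $|x+y|^p-x^p-px^{p-1}y$ is $O(|y|^p)$ if $p\le2$, and $O(x^{p-2}y^2+|y|^p)$ if $p>2$. So, by \eqref{gamma}, the integral equals $a+a^2\gamma_n\mu^{p-1}+O(\mu^{p-1+\alpha})$.
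\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Proposition \ref{propL} gives $N[\ul-M\cG]\lesssim\tau^{-\lambda}$. Therefore
\[ D=\int_1^\infty\Bigl(\frac1\tau-\frac{\|\ul\|_p^p}{aM^p}\Bigr)d\tau \]
converges. Let
\[ \Theta(m):=\kappa_nm^{-2/n}+\gamma_n\log m,\qquad H(\tau):=\log\tau+\Theta(m(\tau)). \]
Since $d\Theta/dm=-(1-a\gamma_nm^{p-1})/(am^p)$, Lemma \ref{lemC} gives
\[ |\tau H'|\lesssim\tau^{-\lambda/2}+m^{p-1+\alpha}. \]
Fix a small $\delta$ and a large $\tau_*$. On $[\tau_*,R_\delta]$ we have $\tau m'\ge am^p/2$, and thus $m^{p-1+\alpha}\lesssim\tau m^{\alpha-1}m'$. Hence
\[ |H(R_\delta)-H(\tau_*)|\le C(\tau_*^{-\lambda/2}+\delta^\alpha), \]
where $C$ is independent of $\eps$, $\delta$, and $\tau_*$.

By \eqref{linapp}, $m(\tau_*)=\eps M+\eps^p\int_1^{\tau_*}\|\ul\|_p^pd\tau+o(\eps^p)$. Therefore
\[ H(\tau_*)-\Theta(\eps M)\to\int_1^{\tau_*}\Bigl(\frac1\tau-\frac{\|\ul\|_p^p}{aM^p}\Bigr)d\tau\quad\text{as }\eps\to0 . \]
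By Proposition \ref{propheat}, $\log\tau_\eps=H(R_\delta)-\Theta(\delta)+\log T_\delta+o(1)$. We combine these facts and let $\tau_*\to\infty$. This gives
\[ \limsup_{\eps\to0}\bigl|\{\log\tau_\eps-\Theta(\eps M)-D\}-\{\log T_\delta-\Theta(\delta)\}\bigr|\le C\delta^\alpha . \]
The first brace does not depend on $\delta$, and the second does not depend on $\eps$. Hence they converge, as $\eps\to0$ and as $\delta\to0$ respectively, to the same finite limit $\log A_n$. Here
\begin{equation}\label{An}
A_n:=\lim_{\delta\to0}T_\delta\,\delta^{-\gamma_n}\exp(-\kappa_n\delta^{-2/n})
\end{equation}
depends only on $n$, by Proposition \ref{propheat}.
\end{proof}

\subsection{Data without weights}\label{secZ}

It remains to prove Theorem \ref{thm2} (ii) and (iii). Let $\ell^rL^s$ have the norm $(\sum_Q\|\phi\|_{L^s(Q)}^r)^{1/r}$, where $Q$ runs over the unit lattice cubes. With $\bar p=\min\{p,2\}$, we put
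\[ [\phi]_\tau:=\|\tau^{n/2}\phi(\sqrt\tau\,\cdot)\|_{\ell^{\bar p}L^2},\qquad X[v](\tau):=N_0[v](\tau)+\tau^{1/p}\|v(\tau)\|_p . \]
If $n\le4$, then $p\bar p\ge2$, so $H^1\subset\ell^2L^{2p}\subset\ell^{p\bar p}L^{2p}$. Hence $F=|v|^p-|\tilde v|^p$ satisfies
\begin{equation}\label{NLZ}
\tau\|F\|_1+\tau[F]_\tau\lesssim(X[v]+X[\tilde v])^{p-1}X[v-\tilde v].
\end{equation}

\begin{lemma}\label{lemZ}
Let $n\le4$, and let $v$ be an energy solution of $Pv=f$ with compact support in $x$. Then
\[ X[v](\tau)\lesssim\|(v,v')(1)\|_Z+\int_1^\tau\|f(s)\|_1ds+\sup_{1\le s\le\tau}s[f(s)]_s . \]
\end{lemma}

\begin{proof}
The bound for $N_0$ follows from \eqref{LF} and from \eqref{split} with $k=\lambda=0$. If $n\le2$, it implies the $L^p$ bound by the Sobolev inequality.

Let $n=3$ or $4$, so that $p<2$. Then $\|\phi\|_1+\tau^{1/p}\|\phi\|_p\lesssim\|\phi\|_\tau$. Let $K$ be given by Lemma \ref{lemE} for $k=0$ and $\lambda=p'/2$. Take a Schwartz function $\varphi$ with $\widehat\varphi=1$ for $|\xi|^2\le K$, and put $\varphi_\sigma=\sigma^{-n/2}\varphi(\cdot/\sqrt\sigma)$.

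We begin with the Duhamel term $\int_1^\tau S(\tau,\sigma)f(\sigma)d\sigma$. Here $S\phi=S(\tau,\sigma)\phi$ is the value at time $\tau$ of the solution of $Pw=0$ with $w(\sigma)=0$ and $\rho w'(\sigma)=\phi$. The operator $S$ is a Fourier multiplier. Proposition \ref{propL} with $h=\rho$ gives $\|S\phi\|_\tau\lesssim\|\phi\|_\sigma$. Therefore
\[ \tau^{1/p}\|S(\varphi_\sigma*\phi)\|_p\le\tau^{1/p}\|S\varphi_\sigma\|_p\|\phi\|_1\lesssim\|\phi\|_1 . \]
Let $S^\sharp\phi=S\phi-\varphi_\sigma*S\phi$ and $\phi^\sigma=\sigma^{n/2}\phi(\sqrt\sigma\,\cdot)$. We have
\[ \|S^\sharp\phi\|_1\lesssim\|\phi^\sigma\|_{\ell^1L^2},\qquad\tau^{n/4}\|S^\sharp\phi\|_2\lesssim(\sigma/\tau)^{p'/2}\|\phi^\sigma\|_{\ell^2L^2}. \]
The first bound follows by splitting $\phi^\sigma$ over the cubes and using translation invariance. The second is \eqref{split} with $k=0$ and $h=\rho$, where the term containing $\widehat q$ vanishes. We apply complex interpolation for vector-valued spaces \cite[Theorem 5.1.2]{BeLo76} with parameter $2/p'$. Since $n/(2p')=1/p$, this gives
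\[ \tau^{1/p}\|S^\sharp\phi\|_p\lesssim(\sigma/\tau)[\phi]_\sigma . \]
Integration in $\sigma$ bounds the Duhamel term.

Now let $Pw=0$ with data $(v_0,v_1)$ at $\tau=1$. As above, $\tau^{1/p}\|\varphi*w\|_p\lesssim\|v_0\|_1+\|v_1\|_1$. For $w^\sharp=w-\varphi*w$ we write
\[ v_i=\sum_{|\beta|\le1}\partial^\beta v_{i,\beta},\qquad v_{i,\beta}:=(-\partial)^\beta(1-\Delta)^{-1}v_i . \]
Since $n\le4$, we have $H^1\subset\ell^2L^{p'}$, and by duality $\ell^2L^p\subset H^{-1}$. So \eqref{split} with $k=0$ and $h=\tau$, applied to the data $(v_{0,\beta},v_{1,\beta})$ with their low frequencies removed, gives
\[ \tau^{n/4}\|w^\sharp\|_2\lesssim\|v_0\|_{\ell^2L^2}+\|v_1\|_{\ell^2L^p}. \]
Suppose that $(v_0,v_1)$ is supported in the unit cube at the origin. The kernel of $(1-\Delta)^{-1}$ decays exponentially, so the norm of $(v_{0,\beta},v_{1,\beta})$ in $H^{1,k}\times H^{0,k}$ is $O(\|v_0\|_2+\|v_1\|_p)$. We apply Proposition \ref{propL} with $h=\tau$, translate, and sum over the cubes. For general data this gives
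\[ \|w^\sharp\|_1\lesssim\|v_0\|_{\ell^1L^2}+\|v_1\|_{\ell^1L^p}. \]
By interpolation, $\tau^{1/p}\|w^\sharp\|_p\lesssim\|v_0\|_{\ell^pL^2}+\|v_1\|_p$.

Finally, Nash's inequality on cubes reads
\[ \|v_0\|_{L^2(Q)}\lesssim\|v_0\|_{L^1(Q)}^{2/(n+2)}\|v_0\|_{H^1(Q)}^{n/(n+2)}. \]
Hence $H^1\cap L^1\subset\ell^rL^2$ with $r=2(n+2)/(n+4)$. Since $n\le4$, we have $r\le p$. Also $L^1\cap L^2\subset L^p$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (ii)]
Fix $0<\kappa<\kappa_n$, and let $\tau_1=\exp(\kappa(\eps M)^{-2/n})$. We show that $\tau_\eps>\tau_1$ for small $\eps$. Choose $M'>M$ with
\[ \kappa_n\bigl(M^{-2/n}-(M')^{-2/n}\bigr)>\kappa M^{-2/n}. \]
Let $\eta\in(0,1]$. Take compactly supported data of mass $M$ within distance $\eta$ of $(u_0,u_1)$ in $Z$, and let $\tilde u$ be the corresponding solution of \eqref{eq}. Below, the smallness of $\eps$ may depend on these data, but the constants $C$ do not.

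By Lemma \ref{lemB} with $\delta=\eps M'$, the solution $\tilde u$ exists on $[1,\tau_1]$, and $\int_1^{\tau_1}\|\tilde u\|_p^pd\tau\le\eps M'$. Lemma \ref{lemZ} and \eqref{NLZ} give $\sup_{s\le\tau}X[\tilde u]\le C\eps+C\sup_{s\le\tau}X[\tilde u]^p$. By continuity, $X[\tilde u]\le C\eps$ on $[1,\tau_1]$.

Let $\bar u$ be the solution for any other compactly supported data within distance $\eta$ of $(u_0,u_1)$. Put $Y(\tau)=\sup_{s\le\tau}X[\bar u-\tilde u](s)$. As long as $Y\le\eps$ and $\tau\le\tau_1$,
\[ Y(\tau)\le C\eta\eps+C\eps^{p-1}\Bigl(Y(\tau)+\int_1^\tau Y(s)\frac{ds}s\Bigr). \]
Since $\eps^{p-1}\log\tau_1$ is constant, Gronwall's inequality gives $Y\le C\eta\eps$. We fix $\eta$ so that $C\eta<1/2$. Then $\bar u$ exists on $[1,\tau_1]$, and $X[\bar u]\le C\eps$ there. Now let the data of $\bar u$ tend to $(u_0,u_1)$. By continuous dependence, $N_0[u]\le C\eps$ on $[1,\min\{\tau_1,\tau_\eps\})$. Hence $\tau_\eps>\tau_1$.
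\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (iii)]
Let $n\ge5$. Fix a nonzero smooth $\phi\ge0$ supported in the unit ball. For $\mu=2,4,8,\dots$, let $\phi_\mu=\mu^{-n/4-1}\phi(\mu\,\cdot)$. Then
\[ \|\phi_\mu\|_1\approx\mu^{-5n/4-1},\qquad\|\phi_\mu\|_{H^1}\approx\mu^{-3n/4},\qquad\|\phi_\mu\|_{H^{-1}}\lesssim\mu^{-3n/4-2}. \]
Let $u_0$ be the sum over $\mu$ of $\lceil\mu^{5n/4+9/10}\rceil$ translates of $\phi_\mu$. We centre them at the points $(5i,0,\dots,0)$, $i=1,2,\dots$, in order of increasing $\mu$. Then $u_0\in H^1\cap L^1$, and the translates of $\phi_\mu$ lie in $\{|x|\lesssim\mu^{2n}\}$.

We work in the original time $0\le t\le1$, with $\eps$ small. By finite speed of propagation, $u$ is a sum of disjointly supported translates of the solutions $u_\mu$ with data $(\eps\phi_\mu,0)$. Each $u_\mu$ is supported in $\{|x|\le2\}$. Let $w_\mu$ be the linear solution with data $(\phi_\mu,0)$. The local theory gives
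\[ \|u_\mu-\eps w_\mu\|_2\lesssim(\eps\mu^{-3n/4})^p\le\eps\mu^{-3n/4-3/2}. \]
The function $z_\mu=\exp(\frac12\int_0^tb)\,w_\mu$ solves
\[ \partial_t^2z-\Delta z=\Bigl(\frac12\frac{db}{dt}+\frac{b^2}4\Bigr)z,\qquad z(0)=\phi_\mu,\quad\partial_tz(0)=\frac{b(0)}2\phi_\mu . \]
By Duhamel's formula and Gronwall's inequality, $\|z_\mu\|_{H^{-1}}\lesssim\|\phi_\mu\|_{H^{-1}}$, and then
\[ \|z_\mu-\cos(t|\nabla|)\phi_\mu\|_2\lesssim\|\phi_\mu\|_{H^{-1}}\lesssim\mu^{-3n/4-2}. \]

The free wave $W(t)=\cos(t|\nabla|)\phi$ satisfies $\|W(t)\|_\infty\lesssim t^{-(n-1)/2}$ and $\|W(t)\|_2^2\to\|\phi\|_2^2/2$ as $t\to\infty$. Hence $\|W(t)\|_p^p\ge\|W(t)\|_2^2\|W(t)\|_\infty^{p-2}\gtrsim t^{(n-1)(2-p)/2}$ for large $t$. By scaling,
\[ \|\cos(t|\nabla|)\phi_\mu\|_p\gtrsim\mu^{-3n/4-1/2-1/p}\qquad(1/2\le t\le1,\ \mu\text{ large}). \]
Since $1/2+1/p<3/2$, and $L^2\subset L^p$ on a fixed ball, both errors above are negligible. So $\|u_\mu(t)\|_p\gtrsim\eps\mu^{-3n/4-1/2-1/p}$. Summing over the translates, we obtain for large $\mu$
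\[ \int_0^1\int_{|x|\le C\mu^{2n}}|u|^pdxdt\gtrsim\eps^p\mu^{n/2-8/5-p/2}\ge\eps^p\mu^{1/5}. \]

On the other hand, \eqref{tested} and Young's inequality give $\iint|u|^p\psi_L\,dxd\tau\lesssim1$ whenever $e^L<\tau_\eps$. If $e^L=C\mu^{8n}$ with $C$ large, then $\psi_L\ge4^{-p'}$ on the region of integration above. Thus $C\mu^{8n}<\tau_\eps$ implies $\eps^p\mu^{1/5}\lesssim1$. Taking $\mu$ comparable to a large multiple of $\eps^{-5p}$, we conclude that $\tau_\eps\lesssim\eps^{-40np}=\eps^{-40(n+2)}$.
\end{proof}

\appendix

\section{Lemmas}\label{secA}

The following lemma adapts the concavity argument of \cite{Lev74} to a variable $\rho$.

\begin{lemma}\label{lemLevine}
There are $\eta,C>0$, depending only on $n$, with the following property. Let $\rho>0$ and $|\rho'|\le\eta$. Let $v$ be an energy solution of $Pv=|v|^p$ on $[\tau_1,\tau_2)$, and put $y=\|v\|_2^2$. If the energy \eqref{energy} is negative at $\tau_1$ and $(y+\rho y')(\tau_1)>0$, then
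\[ \tau_2-\tau_1\le C\,\frac{\rho y+y^2/|E|}{y+\rho y'}\bigg|_{\tau=\tau_1}. \]
\end{lemma}

\begin{proof}
Choose $\eta\in(0,(p-1)/(p+1)]$ with $4(1+\eta)^2/(1-\eta)\le p+3$. Write $y_1=y(\tau_1)$ and $E_1=E(\tau_1)$, and define
\begin{align*}
I&:=\rho y+\int_{\tau_1}^\tau(1-\rho')y\,ds+\frac{(1+\eta)^2y_1^2}{4\eta|E_1|},\\
J&:=\rho\|v'\|_2^2+\int_{\tau_1}^\tau\|v'\|_2^2ds .
\end{align*}
Then $I'=y+\rho y'$. The equation and the energy identity give
\[ I''=(p+3)\rho\|v'\|_2^2+(p-1)\|\nabla v\|_2^2-2(p+1)E\ge(p+3)J+4|E_1| . \]
By the Cauchy--Schwarz inequality, $(I'-y_1)^2\le4IJ/(1-\eta)$. Hence
\[ (1+\eta)I'^2\le\frac{4(1+\eta)^2}{1-\eta}IJ+\frac{(1+\eta)^2}\eta y_1^2\le II'' . \]
So the positive function $I^{-\eta}$ is concave, and $\tau_2-\tau_1\le I(\tau_1)/(\eta I'(\tau_1))$.
\end{proof}

The last proof follows \cite{LNZ12,ISW19}. In it, a dot denotes $d/dt$.

\begin{proof}[Proof of Lemma \ref{lemg}]
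By (B1), $1/b=o(t)$, so $e^{-\int_0^tb}\lesssim(1+t)^{-3}$. Hence $g$ is finite, and $\dot g=bg-1$. Integration by parts gives
\[ g(t)=\frac1{b(t)}-\int_t^\infty\frac{\dot b(s)}{b(s)^2}e^{-\int_t^sb}ds . \]
With $\eta(t)=\sup_{s\ge t}|\dot b|/b^2$, this implies $|bg-1|\le\eta bg$. Thus $|\dot g|\le2\eta$ for large $t$. It follows that $bg\to1$, that $G/B\to1$, and that $\rho'=2\dot g\to0$. Consequently $\rho/\tau\to0$.

Under (B2) we may assume that $\nu_0\le1$. Since $\dot g$ is bounded, $\tau\lesssim(1+t)^2$. Therefore $|\rho'|\lesssim\tau^{-\nu_0/2}$, and integration gives $\rho/\tau\lesssim\tau^{-\nu_0/2}$.
\end{proof}

\end{document}
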